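# Non-coordinate half-spaces as isoperimetric sets in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barthe, Bianchini and Colesanti studied when a non-coordinate half-space is stable for a product measure $\mu^N$. We exhibit non-Gaussian, even, log-concave measures for which the half-spaces $\{\pm x_i\pm x_j<0\}$ are global perimeter minimizers at volume $1/2$, and the only ones, in every dimension $N\ge2$. For each $k\ge2$ we also find measures whose minimizers near volume $1/2$ depend on exactly $k$ coordinates in all dimensions $N\ge k$. Finally, we construct a non-Gaussian even measure whose whole isoperimetric profile is independent of $N$ for large $N$. The main tool is a dimension-free relative estimate for each component of the normal to a minimizer.

## 1. Introduction

Let $d\mu=e^{-V}dx$ be a probability measure on $\mathbb R$ with $V$ smooth, and put $W(x)=\sum_{i=1}^NV(x_i)$. The perimeter and the isoperimetric profile of $\mu^N$ are
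$$P(E)=\int_{\partial^*E}e^{-W}d\mathcal H^{N-1},\qquad I_N(v)=\inf\{P(E):\mu^N(E)=v\}.$$
The Minkowski content gives the same profile [Mi, §2]. Cylinders show that $I_{N+1}\le I_N$.

Minimizers are called *isoperimetric sets* and are identified up to null sets. A set *depends on* $x_i$ if it is not invariant under translations in that coordinate. The *bisector half-spaces* are the sets $\{\pm x_i\pm x_j<0\}$ with $i\ne j$. We write $\varphi$ and $\Phi$ for the standard Gaussian density and distribution function, and $\xi$ for a standard normal variable.

### Previous results

**Stability.** Barthe, Bianchini and Colesanti classified the stationary half-spaces of $\mu^N$. For even $\mu$ with $V''>0$, they proved that stability of a non-coordinate half-space in any dimension $N\ge3$ is equivalent to its stability in dimension three [BBC, Theorem 3.8]. They gave a heuristic argument that bisectors are stable in all dimensions for some perturbations of the Gaussian [BBC, §4.3]. Stability is only a necessary condition for minimality.

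**Minimality.** For the standard Gaussian, all half-spaces are isoperimetric and $I_N=\varphi\circ\Phi^{-1}$ [Bo, ST]. Among even log-concave measures, the identity $I_2=I_1$ characterizes Gaussians [BH, KPS].

If $I_1\ge c\,\varphi\circ\Phi^{-1}$, the same bound holds for every $I_N$, so $I_N=I_1$ at the contact points [BM, Ba]. Following Glaudo's work on the cube [G], Yu [Y] recently extended this identity, for even log-concave $\mu$, to a dimension-independent neighbourhood of each contact point. In Yu's theorem the minimizers for non-Gaussian $\mu$ depend on one coordinate.

I know of no earlier non-Gaussian example in which a non-coordinate half-space is isoperimetric in every dimension. Nor do I know one in which $\inf_NI_N(v)$ was determined at a volume where $0<\inf_NI_N(v)<I_1(v)$.

### New results

For a real Schwartz function $w$ and small $\varepsilon>0$, define $\mu=\mu_\varepsilon$ by
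$$\mu_\varepsilon((-\infty,x])=\Phi(S(x)),\qquad S(x)=x+\varepsilon\int_0^xw .$$
Then $V=S^2/2-\log S'+\log\sqrt{2\pi}$. With $b=2w+xw'-w''$ we have, uniformly on $\mathbb R$,
$$V'=x+O(\varepsilon),\qquad V''=1+\varepsilon b+O(\varepsilon^2),\qquad V'''=\varepsilon b'+O(\varepsilon^2).\tag{1}$$
Thus $\mu_\varepsilon$ is strongly log-concave. It is even if $w$ is even, and non-Gaussian if $w\ne0$.

**Theorem 1.**

(a) Let $w(x)=-x^2e^{-2x^2}$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and every $N\ge2$, the isoperimetric sets of volume $1/2$ are exactly the bisector half-spaces. In particular,
$$I_N(1/2)=\sqrt2\int_{\mathbb R}e^{-2V}<I_1(1/2)\qquad\text{for all }N\ge2.$$

(b) For every even $n\ge2$ there is an even strongly log-concave measure for which the bisector half-spaces are isoperimetric in dimensions $2,\dots,n$, but not in dimension $n+1$.

Part (a) proves the prediction of [BBC, §4.3] and strengthens it from stability to global minimality with uniqueness. Part (b) shows that their dimension-three test has no analogue for minimality, in any fixed dimension. Both parts use a criterion for general even $w$ (Theorem 7), which is sharp up to equality cases.

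**Theorem 2.** Let $k\ge2$ and $w(x)=-x^2e^{-kx^2/(k-1)}$. There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, $|v-\frac12|<\varepsilon_0$ and every $N\ge k$, each isoperimetric set of volume $v$ depends on exactly $k$ coordinates. Consequently
$$I_{k-1}(v)>I_k(v)=I_{k+1}(v)=I_{k+2}(v)=\cdots .$$

**Theorem 3.** There are an even, non-Gaussian, strongly log-concave measure $\mu$ and an integer $k$ such that $I_N=I_k$ on all of $(0,1)$ for every $N\ge k$.

So $I_2=I_1$ characterizes Gaussians among even log-concave measures, but $I_{k+1}=I_k$ does not when $k$ is large. All our examples are perturbative, and we do not compute $\varepsilon_0$ or the integer $k$ of Theorem 3.

These results rest on a structure theorem. For $|t|\le1$, let
$$T_th(z)=\mathbb E\,h\big(tz+\sqrt{1-t^2}\,\xi\big),$$
and define
$$F_z(\theta)=\sum_{i=1}^N\theta_i^2\,T_{\theta_i}w(z),\qquad m_z(t)=2\big(T_tw(z)-T_0w(z)\big)+t\,\partial_tT_tw(z).$$
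Gaussian integration by parts gives
$$\partial_tT_th(z)=z\,T_th'(z)-t\,T_th''(z),\qquad m_z(t)=T_tb(z)-2\,\mathbb Ew(\xi).\tag{2}$$
In particular $m_z(t)$ is jointly continuous, and $m_z(0)=0$.

**Theorem 4.** Let $w$ be a Schwartz function and $Z<\infty$. There are $C,\varepsilon_0>0$, depending only on $w$ and $Z$, such that the following holds for $0<\varepsilon<\varepsilon_0$, $|z|\le Z$ and all $N\ge2$. First,
$$\Big|\frac{I_N(\Phi(z))}{\varphi(z)}-1-\varepsilon\min_{\mathbb S^{N-1}}F_z\Big|\le C\varepsilon^2.\tag{3}$$
Second, let $E$ be isoperimetric of volume $\Phi(z)$, and let $\theta\in\mathbb S^{N-1}$ be the direction of the weighted mean of its outer normal. Then $E$ depends on $x_i$ if and only if $\theta_i\ne0$, and
$$F_z(\theta)\le\min_{\mathbb S^{N-1}}F_z+C\varepsilon,\tag{4}$$
$$|m_z(\theta_i)-m_z(\theta_j)|\le C\varepsilon\qquad\text{whenever }\theta_i\theta_j\ne0.\tag{5}$$

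Estimate (5) holds however small the nonzero coordinates are. This is what turns an asymptotic expansion into exact statements.

## 2. The normal of an isoperimetric set

In this section $N\ge2$ and $V$ is any smooth potential with $|V''-1|\le\delta\le1/3$. We use four standard facts.

**(F1) Existence and regularity** (see [Mi, §2]). Isoperimetric sets exist for every volume in $(0,1)$. Such a set $E$ can be taken open, with $\partial E=\Sigma\cup\Sigma_0$. Here $\Sigma$ is a smooth embedded hypersurface, and $\Sigma_0$ is closed of dimension at most $N-8$ (empty if $N<8$). If $\nu$ is the outer unit normal, then $\kappa=DW\cdot\nu-\operatorname{div}_\Sigma\nu$ is constant on $\Sigma$.

Write $\langle u\rangle=P(E)^{-1}\int_\Sigma u\,e^{-W}$ and $\|u\|_2=\langle u^2\rangle^{1/2}$. Let $\nabla$ be the tangential gradient and $A$ the second fundamental form. Put
$$a_i=V''(x_i),\qquad q=|A|^2+\sum_ja_j\nu_j^2,\qquad Q(u_1,u_2)=\langle\nabla u_1\cdot\nabla u_2-q\,u_1u_2\rangle .$$

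**(F2) Stability** [RCBM; R, §4]. We have $Q(u,u)\ge0$ for compactly supported Lipschitz functions $u$ on $\Sigma$ with $\langle u\rangle=0$.

**(F3) Null capacity** [R, §3]. There are $\chi_n\in C_c^\infty(\Sigma)$ with $0\le\chi_n\le1$, $\chi_n\to1$ pointwise, and $\langle|\nabla\chi_n|^2\rangle\to0$.

**(F4) Heintze–Karcher inequalities** [Mo; Mi, §§2–3].
$$1-\mu^N(E)\le P(E)\int_0^\infty e^{-\kappa t-(1-\delta)t^2/2}dt,\qquad \mu^N(E)\le P(E)\int_0^\infty e^{\kappa t-(1-\delta)t^2/2}dt .$$

Let $\mathcal L=\Delta_\Sigma-\nabla W\cdot\nabla$ and $H=\operatorname{div}_\Sigma\nu=DW\cdot\nu-\kappa$. The classical identities $\Delta_\Sigma x=-H\nu$ and $\Delta_\Sigma\nu=\nabla H-|A|^2\nu$, together with $D^2W=\operatorname{diag}(a_i)$, give
$$\mathcal Lx_i=-V'(x_i)+\kappa\nu_i,\qquad \mathcal L\nu_i+q\nu_i=a_i\nu_i.\tag{6}$$

Centred components of the normal are known test functions in Gaussian problems [MR, R, BBJ]. We combine them with the identity (8) below, which comes from the product structure.

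**Lemma 5.** Let $E$ be isoperimetric. Then $\langle\nu\rangle\ne0$, and $\theta=\langle\nu\rangle/|\langle\nu\rangle|$ has the following properties.

1. $\|\nu_i-\theta_i\|_2\le13\,\delta\,|\theta_i|$ for every $i$. In particular, $E$ depends on $x_i$ if and only if $\theta_i\ne0$.
2. $|\langle a_i\rangle-\langle a_j\rangle|\le54\,\delta^2$ whenever $\theta_i\theta_j\ne0$.
3. $\Sigma$ is connected, and no $\nu_i$ changes sign.

*Proof.* Let $\mathcal D$ be the space of bounded locally Lipschitz functions on $\Sigma$ with $\langle|\nabla u|^2\rangle<\infty$. Fix $\zeta\in C_c^\infty(\Sigma)$ with $\langle\zeta\rangle=1$. For $u\in\mathcal D$ with mean zero, apply (F2) to $\chi_nu-\langle\chi_nu\rangle\zeta$. Since $q>0$, Fatou's lemma gives $\langle qu^2\rangle\le\langle|\nabla u|^2\rangle$.

The choice $u=1-\zeta$ shows that $q$ is integrable. Hence $Q$ is finite on $\mathcal D$ and nonnegative on its mean-zero subspace, and $\nu_i\in\mathcal D$. Testing (6) against $\chi_nu$ and letting $n\to\infty$ gives
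$$Q(\nu_i,u)=-\langle a_i\nu_iu\rangle\qquad(u\in\mathcal D).\tag{7}$$
Since $Q$ is symmetric,
$$\langle(a_i-a_j)\nu_i\nu_j\rangle=0 .\tag{8}$$

Put $\bar\nu_i=\langle\nu_i\rangle$. By (7), the inequality $Q(\nu_i-\bar\nu_i,\nu_i-\bar\nu_i)\ge0$ reads
$$\langle a_i(\nu_i-\bar\nu_i)^2\rangle\le\bar\nu_i^2\,\langle a_i-q\rangle .$$
Thus $\bar\nu_i=0$ forces $\nu_i\equiv0$, so the set $J=\{i:\bar\nu_i\ne0\}$ is nonempty. For $i\in J$ let $\phi_i=\nu_i/\bar\nu_i$, and put $d=\max_{i\in J}\|\phi_i-1\|_2$. Dropping $|A|^2$, we obtain
$$(1-\delta)\|\phi_i-1\|_2^2\le\sum_{j\in J}\langle(a_i-a_j)\nu_j^2\rangle=\sum_{j\in J}\bar\nu_j^2\,\langle(a_i-a_j)\phi_j(\phi_j-\phi_i)\rangle,$$
where the equality uses (8).

The middle expression is at most $2\delta$, so $d\le1$ and $\|\phi_j\|_2\le\sqrt2$. The last expression is then at most $2\delta\cdot\sqrt2\cdot2d$. Hence $(1-\delta)d^2\le4\sqrt2\,\delta d$, and $d\le9\delta$.

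It follows that $(1-|\bar\nu|)^2\le1-|\bar\nu|^2=\sum_i\|\nu_i-\bar\nu_i\|_2^2\le81\delta^2$. Therefore
$$\|\nu_i-\theta_i\|_2^2=\|\nu_i-\bar\nu_i\|_2^2+(1-|\bar\nu|)^2\theta_i^2\le162\,\delta^2\theta_i^2 .$$
Since $\partial_i\mathbf 1_E=-\nu_i\,\mathcal H^{N-1}|_\Sigma$, this proves part 1.

For $i,j\in J$, identity (8) gives
$$|\langle a_i-a_j\rangle|=|\langle(a_i-a_j)(1-\phi_i\phi_j)\rangle|\le2\delta(2d+d^2)\le54\delta^2,$$
which is part 2.

For part 3, there cannot be $u_1,u_2\in\mathcal D$ with $Q(u_1,u_2)=0$, $Q(u_1,u_1)<0$ and $Q(u_2,u_2)<0$, because a nontrivial combination of them would have mean zero. If $\Sigma$ were disconnected, the indicators of two components would be such a pair. If $\nu_i$ changed sign, its positive and negative parts would be such a pair, by (7). ∎

## 3. Proof of Theorem 4

All constants depend only on $w$ and $Z$. By (1), Lemma 5 applies with $\delta=O(\varepsilon)$.

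As in [G, Y], we use the map $\mathbf S(x)=(S(x_1),\dots,S(x_N))$, which sends $\mu^N$ to the standard Gaussian measure. By the area formula, the Gaussian perimeter of $\mathbf S(E)$ is
$$P_\gamma(\mathbf SE)=\int_{\partial^*E}\Big(\sum_i\frac{\nu_i^2}{S'(x_i)^2}\Big)^{1/2}e^{-W}d\mathcal H^{N-1}.\tag{9}$$

**Step 1: upper bound.** For a unit vector $e$, the set $\mathbf S^{-1}\{y\cdot e<z\}$ has volume $\Phi(z)$. By the area formula for $\mathbf S^{-1}$, its perimeter is
$$\varphi(z)\,\mathbb E\Big(\sum_ie_i^2\,S'(S^{-1}Y_i)^2\Big)^{1/2},$$
where $Y$ is a standard Gaussian vector conditioned on $Y\cdot e=z$. The coordinate $Y_i$ has law $N(ze_i,1-e_i^2)$, and $S'(S^{-1}y)=1+\varepsilon w(y)+O(\varepsilon^2)$ uniformly in $y$. Since $\sum e_i^2=1$,
$$I_N(\Phi(z))\le\varphi(z)\big(1+\varepsilon\min F_z+C\varepsilon^2\big).\tag{10}$$

From now on $E$ is isoperimetric of volume $\Phi(z)$.

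**Step 2: $\kappa=z+O(\varepsilon)$.** Let $M(y)=\int_0^\infty e^{-yt-t^2/2}dt=\Phi(-y)/\varphi(y)$ and $\kappa'=\kappa/\sqrt{1-\delta}$. By (F4) and (10),
$$M(\pm\kappa')\ge(1-C\varepsilon)M(\pm z)$$
for both signs. Since $M'<0$ everywhere and $|z|\le Z$, this gives $\pm\kappa'\le\pm z+C\varepsilon$.

**Step 3: the law of one coordinate on $\Sigma$.** We claim that, for each Schwartz function $g$ and each $j$,
$$|\langle g(x_j)\rangle-T_{\theta_j}g(z)|\le C_g\,\varepsilon.\tag{11}$$

For $h\in C_c^\infty(\mathbb R)$, test the first identity in (6) against $\chi_nh(x_j)$ and let $n\to\infty$. Since $|\nabla x_j|^2=1-\nu_j^2$, we get
$$\langle h'(x_j)(1-\nu_j^2)\rangle=\langle h(x_j)(V'(x_j)-\kappa\nu_j)\rangle.\tag{12}$$
Take $h(x)=x\varrho(x)$, where $0\le\varrho\le1$ is an even cutoff that is nonincreasing on $[0,\infty)$. Then $h'\le1$, so
$$\langle x_j^2\varrho(x_j)\rangle\le1+C\langle|x_j|\varrho(x_j)\rangle.$$
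Letting $\varrho\uparrow1$ gives $\langle x_j^2\rangle\le C$. By dominated convergence, (12) therefore extends to $h(x)=e^{\mathrm iux}$.

We now use the characteristic-function form of Stein's method, due to Tikhomirov. Let $\psi(u)=\langle e^{\mathrm iux_j}\rangle$. By (1), Step 2 and Lemma 5(1), identity (12) becomes
$$\psi'(u)=\big(\mathrm iz\theta_j-(1-\theta_j^2)u\big)\psi(u)+O\big(\varepsilon(1+|u|)\big),\qquad\psi(0)=1.$$
Solutions of the homogeneous equation have modulus nonincreasing in $|u|$. Variation of constants thus gives
$$\big|\psi(u)-e^{\mathrm iz\theta_ju-(1-\theta_j^2)u^2/2}\big|\le C\varepsilon(1+u^2).$$
Fourier inversion of $g$ yields (11).

**Step 4: conclusion.** Lemma 5(1) and Cauchy–Schwarz give $\sum_i\langle|\nu_i^2-\theta_i^2|\rangle\le C\varepsilon$. The Gaussian isoperimetric inequality, (9) and (11) now give
$$\varphi(z)\le P(E)\Big(1-\varepsilon\sum_i\langle\nu_i^2w(x_i)\rangle+O(\varepsilon^2)\Big)=P(E)\big(1-\varepsilon F_z(\theta)+O(\varepsilon^2)\big).$$
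Together with (10), this proves (3) and (4).

Finally, (1) and (11) give $\langle a_i\rangle=1+\varepsilon T_{\theta_i}b(z)+O(\varepsilon^2)$. So (5) follows from Lemma 5(2) and (2). ∎

## 4. Exact minimizers near volume one half

In this section $w$ is even. For $s\in[0,1]$ put
$$r(s)=\mathbb E\,w(\sqrt{1-s}\,\xi),\qquad f(s)=s\,r(s).$$
These functions are smooth, with $r^{(l)}(s)=(-\frac12)^l\,\mathbb E\,w^{(2l)}(\sqrt{1-s}\,\xi)$. We have
$$F_0(\theta)=\sum_if(\theta_i^2),\qquad m_0(t)=2\big(f'(t^2)-f'(0)\big).\tag{13}$$
By (2), $\mathbb E\,b(\sqrt{1-s}\,\xi)=2f'(s)$. Differentiating at $s=1/2$ gives
$$\mathbb E\big[\xi\,b'(\xi/\sqrt2)\big]=-2\sqrt2\,f''(1/2).\tag{14}$$

For $w=-x^2e^{-cx^2}$ and $\tau=1-s$, one computes
$$r(s)=-\tau(1+2c\tau)^{-3/2},\qquad r'(s)=(1-c\tau)(1+2c\tau)^{-5/2}.$$
If $c=k/(k-1)$, then $r$ attains its minimum only at $s=1/k$, and $r''(1/k)>0$.

### Proof of Theorem 2

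Consider any sequence of isoperimetric sets of volumes $\Phi(z)$, with $\varepsilon\to0$, $z\to0$ and arbitrary dimensions $N\ge k$. It suffices to show that they eventually depend on exactly $k$ coordinates.

Put $s_i=\theta_i^2$. Since $|F_z-F_0|\le C|z|$ on the sphere, (4) gives
$$\sum_is_i\big(r(s_i)-r(1/k)\big)\to0.$$
All terms are nonnegative and $\sum s_i=1$. Hence, uniformly in $i$, each $s_i$ approaches the set $\{0,1/k\}$, and at least one of them approaches $1/k$.

By (13), $m_0(\pm k^{-1/2})=2(r(1/k)-r(0))\ne0=m_0(0)$. So (5) eventually excludes nonzero $s_i$ near $0$. The nonzero $s_i$ are then all close to $1/k$ and sum to $1$, so there are exactly $k$ of them.

It follows that $I_N(v)=I_k(v)$ for $N\ge k$. If $I_{k-1}(v)$ were equal to $I_k(v)$, a cylinder would give a minimizer depending on fewer than $k$ coordinates. ∎

### Rigidity in the plane

**Lemma 6.** Suppose $f''(1/2)\ne0$. Along a sequence $\varepsilon\to0$, let $E\subset\mathbb R^2$ be isoperimetric of volume $1/2$, with $\theta\to(1,1)/\sqrt2$. Then eventually $E=\{x_1+x_2<0\}$.

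*Proof.* Use the coordinates $t=(x_1-x_2)/\sqrt2$ and $y=(x_1+x_2)/\sqrt2$. By (F1) and Lemma 5(3), $\partial E$ is a complete connected smooth curve with $\nu_1,\nu_2\ge0$. Thus $E=\{y<h(t)\}$ for a smooth $h:\mathbb R\to\mathbb R$ with $|h'|\le1$.

We have $e^{-W(x)}\le Ce^{-|x|^2/3}$. The numbers $h(0)$ are therefore bounded: otherwise $E$ or its complement would contain a centred disc of measure greater than $1/2$. Hence
$$\eta=\sup_te^{-|t|}|h(t)|$$
is bounded along the sequence. We must show that $\eta=0$ eventually.

*A curvature bound.* Let $\Gamma(t)=(h(t)+t,\,h(t)-t)/\sqrt2$ and $\omega=e^{-W\circ\Gamma}$. Suppose $0\le t\le s$ or $s\le t\le0$. Both coordinates of $\Gamma$ are monotone and $V'$ is increasing, so
$$\big(DW(\Gamma(t))-DW(\Gamma(0))\big)\cdot\big(\Gamma(s)-\Gamma(t)\big)\ge0.$$
Also $|s-t|\le|\Gamma(s)-\Gamma(t)|\le\sqrt2|s-t|$ and $D^2W\ge2/3$. These facts give
$$\omega(s)/\omega(t)\le e^{C|s-t|-(s-t)^2/3}.\tag{15}$$

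Let $K=\nu_1\dot\nu_2-\nu_2\dot\nu_1$, where dots denote derivatives in arc length. Then $|K|=|h''|(1+h'^2)^{-3/2}$. By (6), $\nu_1\mathcal L\nu_2-\nu_2\mathcal L\nu_1=(a_2-a_1)\nu_1\nu_2$, that is,
$$(\omega K)'=\omega\,(a_2-a_1)\,\nu_1\nu_2\sqrt{1+h'^2}.\tag{16}$$
The function $\omega K$ is integrable because $\langle|A|^2\rangle<\infty$, and its derivative is integrable by (16). So $\omega K\to0$ at $\pm\infty$.

Since $V''$ is even,
$$a_1-a_2=\frac{h(t)}{\sqrt2}\int_{-1}^1V'''\Big(\frac{t+uh(t)}{\sqrt2}\Big)du.\tag{17}$$
In particular $|a_1-a_2|\le C\varepsilon\eta e^{|t|}$. Integrate (16) from $t$ to $+\infty$ if $t\ge0$, and to $-\infty$ if $t\le0$. With (15), this gives $|h''(t)|\le C\varepsilon\eta e^{|t|}$. Hence
$$|h(t)-h(0)-h'(0)t|+|h'(t)-h'(0)|\le C\varepsilon\eta e^{|t|}.\tag{18}$$

*The graphs tend to zero.* By (18), every subsequence has a further subsequence along which $h$ converges in $C^1_{\rm loc}$ to an affine function. The limiting half-plane has Gaussian measure $1/2$. By dominated convergence, its normal is $\lim\theta=(1,1)/\sqrt2$. So the affine function is zero. Since (18) implies
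$$(1-C\varepsilon)\eta\le|h(0)|+|h'(0)|,$$
we conclude that $\eta\to0$.

*The graphs are eventually zero.* Suppose that $\eta>0$ along a subsequence. The ratio $h(0)/\eta$ is bounded, and so is $h'(0)/\eta$, by (18) at $t=1$. Along a further subsequence,
$$h(t)/\eta\to\alpha+\beta t,\qquad|\alpha|+|\beta|\ge1.$$
The bounds $|h|/\eta\le e^{|t|}$ and $e^{-W}\le Ce^{-t^2/3}$ justify dominated convergence in the next two limits.

The sets $E$ and $\{y<0\}$ have the same measure, so
$$0=\frac1\eta\int_{\mathbb R}\int_0^{h(t)}e^{-W}dy\,dt\longrightarrow\frac{\alpha}{\sqrt{2\pi}}.$$
Thus $\alpha=0$. Next integrate (16) over $\mathbb R$, divide by $\varepsilon\eta$, and use (17) and (1). In the limit,
$$\beta\int_{\mathbb R}t\,b'(t/\sqrt2)\,e^{-t^2/2}dt=0.$$
By (14), $\beta=0$. This is a contradiction. ∎

### A criterion for bisectors

For $2\le n\le\infty$, let $\Delta_n$ be the set of nonincreasing, finitely supported probability vectors with at most $n$ nonzero entries.

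**Theorem 7.** Let $w$ be an even Schwartz function such that:

(i) $f'(0)>f'(1/2)$ and $f''(1/2)>0$;

(ii) every sequence in $\Delta_n$ with $\limsup\sum_if(s_i)\le2f(1/2)$ satisfies $s_1,s_2\to1/2$.

Then there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and every integer $N$ with $2\le N\le n$, the isoperimetric sets of volume $1/2$ are exactly the bisector half-spaces.

*Proof.* Take any sequence of such isoperimetric sets with $\varepsilon\to0$. After permuting and reflecting coordinates, assume $\theta_1\ge\theta_2\ge\dots\ge0$. By (4), (13) and (ii), $\theta_1,\theta_2\to1/\sqrt2$, and the other coordinates tend to zero uniformly. By (5), (13) and (i), those other coordinates are eventually zero.

Hence $E=E'\times\mathbb R^{N-2}$. The set $E'$ is isoperimetric in the plane, since $I_N\le I_2$. By Lemma 6, $E$ is eventually a bisector half-space.

So for small $\varepsilon$, uniformly in $N$, every minimizer is a bisector half-space. Minimizers exist and all bisector half-spaces have the same perimeter, so all of them are minimizers. ∎

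Conversely, suppose bisectors are isoperimetric in a dimension $N\ge3$ for arbitrarily small $\varepsilon$. By (4), the vector $(\frac12,\frac12,0,\dots)$ minimizes $\sum f(s_i)$ on $\Delta_N$. This forces the non-strict forms of (i). The criterion is therefore sharp up to equality cases.

### Proof of Theorem 1

(a) Here $r$ has a unique minimum at $1/2$, and it is nondegenerate. So $f'(0)=r(0)>r(1/2)=f'(1/2)$ and $f''(1/2)=r''(1/2)/2>0$.

If $\sum s_i(r(s_i)-r(1/2))\to0$, the total mass of the entries outside any neighbourhood of $1/2$ tends to zero. Hence $s_1,s_2\to1/2$, and Theorem 7 applies with $n=\infty$. The perimeter of a bisector half-space is $\sqrt2\int e^{-2V}$.

(b) Start with
$$r_0(s)=\Big(s-\frac12\Big)^2\Big(s-\frac1{n+1}\Big)^2 .$$
The function $f=sr_0$ satisfies (i). It also satisfies (ii): since $n+1$ is odd, the only element of the compact set $\Delta_n$ with entries in $\{0,\frac1{n+1},\frac12\}$ is $s^*=(\frac12,\frac12,0,\dots)$.

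Conditions (i) and (ii) persist under small $C^2$ perturbations of $r$. Indeed, on a fixed neighbourhood of $s^*$, condition (i) gives
$$f(s_i)\ge f(\tfrac12)+f'(\tfrac12)(s_i-\tfrac12)\quad(i=1,2),\qquad f(s_i)\ge f'(\tfrac12)s_i\quad(i\ge3).$$
Equality holds throughout only at $s^*$. Summing shows that $s^*$ is the strict minimizer in that neighbourhood, and compactness handles the rest of $\Delta_n$.

The functions $r$ arising from even Schwartz functions are dense in $C^2[0,1]$. To see this, note that $w=x^{2l}$ gives a positive multiple of $(1-s)^l$, and that cutting $w$ off far away changes $r$ little in $C^2$.

We may therefore choose $w$ with $r$ close to $r_0(s)+cs$, for a small $c>0$, so that (i) and (ii) hold and $r(\frac1{n+1})<r(\frac12)$. For small $\varepsilon$, Theorem 7 gives minimality of the bisectors for $N\le n$, while (3) gives $I_{n+1}(1/2)<I_n(1/2)$. ∎

## 5. All volumes: proof of Theorem 3

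**Lemma 8.** Suppose that for each $|z|\le Z$ there is an integer $j\ge1$ such that
$$T_{1/\sqrt j}\,w(z)<T_tw(z)\quad\text{for all }t\in[-1,1]\text{ with }m_z(t)=0.\tag{19}$$
Then there are $k$ and $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, $|z|\le Z$ and all $N$, every isoperimetric set of volume $\Phi(z)$ depends on at most $k$ coordinates.

*Proof.* Otherwise there is a sequence of minimizers with $\varepsilon\to0$ and $z\to z_0$, for which the number of nonzero $\theta_i$ tends to infinity. The smallest nonzero $|\theta_i|$ then tends to zero. By (5) and $m_z(0)=0$, we get $\max_i|m_{z_0}(\theta_i)|\to0$.

So all the $\theta_i$ approach the compact set $\{m_{z_0}=0\}$, uniformly in $i$. With $j$ chosen for $z_0$, condition (19) gives
$$\liminf F_z(\theta)>T_{1/\sqrt j}\,w(z_0).$$
The right side is the value of $F_{z_0}$ at the unit vector with $j$ equal positive entries. Since $N\to\infty$, this contradicts (4). ∎

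We now construct an even, nonnegative, compactly supported $w$ satisfying (19). For $0\le t<1$ and $\sigma=\sqrt{1-t^2}$, the even Mehler kernel is
$$K_t(x,y)=\frac1\sigma\,e^{-t^2(x^2+y^2)/(2\sigma^2)}\cosh\frac{txy}{\sigma^2}=\sum_{l\ge0}\frac{t^{2l}H_{2l}(x)H_{2l}(y)}{(2l)!}.$$
Here $H_l$ are the Hermite polynomials, with $H_2=x^2-1$ and $H_4=x^4-6x^2+3$. The semigroup property gives $T_t[K_\rho(\cdot,y)]=K_{\rho|t|}(\cdot,y)$.

For a large number $L$, put $c=\sqrt{9/10}$, $p=1/(20L^2)$ and
$$\Psi(t,z)=K_t(z,c)+pK_t(z,L),\qquad D(t,z)=\Psi(t,z)-1-p.$$

**Step 1: choice of $L$.** We claim that, for $L$ large and each $z\in\{c,L\}$, there is an integer $j\ge2$ such that
$$D(j^{-1/2},z)<D(t,z)\quad\text{for all }t\in[0,1)\text{ with }(2D+t\partial_tD)(t,z)=0.\tag{20}$$

Let $\ell=L$ if $z=c$, and $\ell=L^2$ if $z=L$. Put $d_L(u)=L^2D(u/\ell,z)$ for $0\le u<\ell$. The closed formula for $K_t$ shows that $d_L\to d$ in $C^1_{\rm loc}[0,\infty)$ as $L\to\infty$, where
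$$d(u)=\frac{u^2}{200}+\frac{e^{-u^2/2}\cosh(cu)-1}{20}\quad(z=c),\qquad d(u)=\frac{\cosh u-1-u^2}{20}\quad(z=L).$$
In the first case $d(2)<0$, because $e^{-2}\cosh2<0.51$. In the second case $d(1)<0$. Both functions vanish at $0$ and tend to $+\infty$, so each has a negative minimum at some $u_*>0$.

For large $L$ we also have, on all of $[0,\ell)$,
$$d_L(u)\ge\frac{u^2}{200}-\frac1{20}\quad(z=c),\qquad d_L(u)\ge\frac{u^4}{960}-2u^2\quad(z=L).\tag{21}$$
These follow from $K_t>0$ and three bounds:

- $K_t(c,c)\ge1+t^2/200$, by the series.
- $K_t(L,L)\ge1+t^4H_4(L)^2/24\ge1+t^4L^8/48$, by the series.
- $K_t(L,c)\ge1-2t^2L^2$, by the closed formula if $t^2\le1/2$, and by positivity otherwise.

Choose $j=j_L$ with $\ell/\sqrt j\to u_*$. Suppose (20) fails along a sequence $L\to\infty$. Then there are points $u_L$ with
$$2d_L(u_L)+u_Ld_L'(u_L)=0,\qquad d_L(u_L)\le\min d+o(1).$$
By (21) they are bounded. A limit point $u$ minimizes $d$, so $u>0$ and $d'(u)=0$. The first equation then gives $d(u)=0$, contradicting $\min d<0$. This proves the claim, and we fix such an $L$.

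**Step 2: choice of $w$.** Let $0\le\chi\le1$ be a smooth even cutoff, equal to $1$ on $[-L-1,L+1]$ and supported in $[-L-2,L+2]$. Set
$$w(x)=\chi(x)\Psi(\rho,x),\qquad Z=L+3.$$
We show that (19) holds for all $|z|\le Z$ when $\rho<1$ is close to $1$. By evenness it suffices to consider $z,t\ge0$.

As $\rho\to1$, the function $(1-\chi)\Psi(\rho,\cdot)$ and its first two derivatives tend to zero uniformly. By (2), uniformly for $t\in[0,1]$ and $z\in[0,Z]$,
$$T_tw(z)=\Psi(\tau,z)+o(1),\qquad m_z(t)=(2D+\tau\partial_\tau D)(\tau,z)+o(1),\qquad\text{where }\tau=\rho t.\tag{22}$$

Suppose (19) fails for every $j$ along a sequence $\rho\to1$, $z\to z_0$. If $z_0\in\{c,L\}$, take $j$ from Step 1. Otherwise take $j=1$. There are then points $t$ with
$$m_z(t)=0,\qquad T_tw(z)\le T_{1/\sqrt j}\,w(z).$$
The right side of the inequality tends to $\Psi(j^{-1/2},z_0)$ in the first case and to $0$ in the second. We may assume that $t\to t_0$.

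If $t_0<1$, passing to the limit in (22) contradicts (20) in the first case, and contradicts $\Psi(t_0,z_0)>0$ in the second.

If $t_0=1$, then $\tau\to1$. By (22), $\Psi(\tau,z)$ stays bounded and
$$(2\Psi+\tau\partial_\tau\Psi)(\tau,z)\to2(1+p)>0.\tag{23}$$
Now $\Psi$ is a combination, with fixed positive coefficients, of the four functions
$$G=\sigma^{-1}e^{-v^2/2},\qquad v=\frac{y-\tau z}{\sigma},\qquad\sigma=\sqrt{1-\tau^2},\qquad y\in\{\pm c,\pm L\}.$$
Since $\sigma\to0$, boundedness forces $|v|\to\infty$ for each of them. Therefore
$$\partial_\tau\log G=\frac{\tau-\tau v^2+\sigma vz}{\sigma^2}\to-\infty .$$
So eventually $2G+\tau\partial_\tau G<0$ for all four functions, which contradicts (23). This proves (19), and we fix such a $\rho$.

**Step 3: conclusion.** By Lemma 8 there is $k$ such that, for small $\varepsilon$, we have $I_N(\Phi(z))=I_k(\Phi(z))$ for all $N\ge k$ and $|z|\le L+3$.

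Now let $|z|>L+3$. Since $w\ge0$, we have $S'\ge1$. Formula (9) and the Gaussian isoperimetric inequality give $I_N(\Phi(z))\ge\varphi(z)$.

If $\varepsilon\int w\le1$, the point $S^{-1}(z)$ lies outside the support of $w$. The half-space $\{x_1<S^{-1}(z)\}$ then has volume $\Phi(z)$ and perimeter exactly $\varphi(z)$. So $I_N(\Phi(z))=\varphi(z)$ for every $N$.

Hence $I_N=I_k$ on $(0,1)$ for all $N\ge k$. ∎
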